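# A short proof of the ℓ-weight formula for q-oscillator representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boos, Göhmann, Klümper, Nirov and Razumov computed all ℓ-weights of the $q$-oscillator representations of the Borel subalgebra of $U_q(\mathcal L(\mathfrak{sl}_{l+1}))$ and related these representations to the prefundamental ones. We give a short, uniform proof. We adjoin one degenerate oscillator to the $l$ given ones, so that every Chevalley generator becomes a product of two operators at neighbouring sites of a ring. The nested $q$-commutators then factor site by site, and each Cartan current is obtained by adding two geometric series.

## 1. Introduction

### Previous results

The prefundamental representations were introduced by Hernandez and Jimbo [4]. Oscillator representations of arbitrary rank were given by Kojima [7] and, in the form used here, by Nirov and Razumov [9]. Boos, Göhmann, Klümper, Nirov and Razumov found their ℓ-weights, and hence their relation to the prefundamental representations, for $l\le2$ in [2] and for all $l$ in [1].

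The proof in [1, §4.1] evaluates the affine root vectors in eight separate cases, according to the representation and the node of the Dynkin diagram. It works through chains of auxiliary formulas for nested $q$-commutators, finds the higher real and imaginary root vectors in each case, and then resums them.

The later papers [10, 11] use the formulas of [1]. Jang, Kwon and Park [5] realize the prefundamental modules of type $A$ on unipotent quantum coordinate rings, using dual PBW bases. This does not cover the oscillator modules that are not shifted prefundamental modules. Kwon and Lee [8] compute highest ℓ-weights for a different family of oscillator modules, over the whole quantum affine algebra. I know of no proof of the full result simpler than that of [1].

### What is new

Theorem 1 and Corollary 2 below are the results of [1], in a notation that merges the cases. The contribution is the proof, which rests on two observations.

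1. After one degenerate oscillator is adjoined, all generators, including the two exceptional ones, have the same form $e_j=A_jB_{j+1}$.
2. For any such ring of oscillators, the Cartan currents are given by a single formula with a short proof (Proposition 3).

The eight cases of [1] differ only in the position of the degenerate site, which plays no role in the computation. The ℓ-weights are derived from the definitions alone. We use no $q$-character theory, $R$-matrices, PBW bases or limits. We also prove that the modules are simple, which is needed to pass from highest ℓ-weights to isomorphisms.

Writing Chevalley generators as products of neighbouring oscillators goes back to Hayashi [3]. The extra site may be viewed as an oscillator with infinite occupation number, in the spirit of the limits in [4, 9].

## 2. Definitions and statements

Let $l\ge1$ and $n=l+1$, and let $q=e^\hbar$ not be a root of unity. Put

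$$
\kappa=q-q^{-1},\qquad [x]=\frac{q^x-q^{-x}}{\kappa},\qquad [x,y]_q=xy-q\,yx .
$$

Let $U$ be the positive Borel subalgebra of $U_q(\mathcal L(\mathfrak{sl}_n))$. It is generated by $e_j$ and $q^{\nu h_j}$, where $j\in\mathbb Z/n$ and $\nu\in\mathbb C$. The fundamental weights are $\omega_1,\dots,\omega_l$, and we set $\omega_0=\omega_n=0$.

### Cartan currents

We use the Khoroshkin–Tolstoy construction [6], with the conventions of [1, §2]. For $1\le i\le l$ let

$$
E_i=[e_{i-1},\dots[e_1,[e_{i+1},\dots[e_l,e_0]_q\dots]_q]_q\dots]_q . \tag{1}
$$

Thus $e_0$ is bracketed first with $e_l,\dots,e_{i+1}$ and then with $e_1,\dots,e_{i-1}$. Either list may be empty. With $i$ fixed, put

$$
g=(-1)^iE_i,\qquad H=e_ig-q^2ge_i,\qquad x_0=e_i,\qquad x_{r+1}=\frac{x_rH-Hx_r}{[2]} . \tag{2}
$$

The Drinfeld–Cartan current is

$$
\phi_i^+(u)=q^{h_i}\Phi_i(u),\qquad
\Phi_i(u)=1-\kappa\sum_{r\ge0}(x_rg-q^2gx_r)\,u^{r+1}. \tag{3}
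$$

In the notation of [1], $E_i=e_{\delta-\alpha_i}$, $x_r=(-1)^{ir}e_{\alpha_i+r\delta}$ and $\Phi_i(u)=1-\kappa\,e'_{\delta,\alpha_i}((-1)^iu)$.

An *ℓ-weight vector* is a weight vector that is an eigenvector of all $\phi_i^+(u)$. Its *ℓ-weight* consists of its weight and the $l$ eigenvalue series. We multiply ℓ-weights by adding the weights and multiplying the series.

### Oscillator representations

The algebra $\mathrm{Osc}$ is generated by $b$, $b^\dagger$ and the exponentials $q^{\nu N}$, with

$$
q^{\nu N}b=b\,q^{\nu(N-1)},\quad q^{\nu N}b^\dagger=b^\dagger q^{\nu(N+1)},\quad b^\dagger b=[N],\quad bb^\dagger=[N+1].
$$

It has two Fock modules, each with basis $w_0,w_1,\dots$:

$$
\begin{aligned}
F^+:&\quad Nw_m=m\,w_m, && b^\dagger w_m=w_{m+1}, && b\,w_m=[m]\,w_{m-1},\\
F^-:&\quad Nw_m=-(m+1)\,w_m, && b\,w_m=w_{m+1}, && b^\dagger w_m=-[m]\,w_{m-1}.
\end{aligned}
$$

Fix $a\in\{1,\dots,n\}$. Label the factors of $\mathrm{Osc}^{\otimes l}$ by the *sites* $j\in\{1,\dots,n\}\setminus\{a\}$, placing the $p$-th oscillator of [1] at the site $j\equiv a+p \pmod n$. Set

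$$
N_a=-\sum_{j\ne a}N_j .
$$

With site indices read modulo $n$, the homomorphism $\rho_a:U\to\mathrm{Osc}^{\otimes l}$ of [9] and [1, §4] is

$$
\begin{aligned}
\rho_a(q^{\nu h_j})&=q^{\nu(N_{j+1}-N_j)},\\
\rho_a(e_j)&=-b_jb_{j+1}^\dagger\,q^{N_j-N_{j+1}-1}\qquad(j\not\equiv a-1,\,a),\\
\rho_a(e_{a-1})&=-\kappa^{-1}b_{a-1}\,q^{N_{a-1}},\\
\rho_a(e_a)&=b_{a+1}^\dagger\,q^{-N_a-N_{a+1}} .
\end{aligned}\tag{4}
$$

Let $W_a$ be the $U$-module obtained by putting $F^+$ at the sites $j<a$ and $F^-$ at the sites $j>a$. On its basis vectors $v_{\mathbf m}=\bigotimes_{j\ne a}w_{m_j}$ we have

$$
N_j=m_j\ \ (j<a),\qquad N_j=-m_j-1\ \ (j>a),\qquad N_a=n-a+\sum_{j>a}m_j-\sum_{j<a}m_j. \tag{5}
$$

Let $\tau$ be the automorphism $e_j\mapsto e_{-j}$, $q^{\nu h_j}\mapsto q^{\nu h_{-j}}$ of $U$. Let $\overline W_a$ be the pullback of $W_{n+1-a}$ by $\tau$.

Finally, $W_a(z)$ and $\overline W_a(z)$ are obtained by multiplying the $e_j$ by nonzero scalars $c_j$ with product $z$. For $c_j=\zeta^{s_j}$ and $z=\zeta^s$, these are the representations $(\theta_a)_\zeta$ and $(\overline\theta_a)_\zeta$ of [1].

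**Theorem 1.** *Put*

$$
y_i=0\quad(0\le i<a),\qquad y_i=q^{\,n+1-i+2(N_{i+1}+\dots+N_n)}\quad(a\le i\le n).
$$

*For $1\le i\le l$, the following identity holds in $\mathrm{Osc}^{\otimes l}[[u]]$:*

$$
\rho_a(\phi_i^+(u))=q^{N_{i+1}-N_i}\,
\frac{(1-y_{i-1}u)(1-y_{i+1}u)}{(1-qy_iu)(1-q^{-1}y_iu)} . \tag{6}
$$

*Every $v_{\mathbf m}$ is an ℓ-weight vector of $W_a(z)$. With the values (5), its weight is $\sum_{i=1}^l(N_{i+1}-N_i)\omega_i$, and its eigenvalue $\Psi_{i,\mathbf m,a}(u)$ is the right side of (6) with $u$ replaced by $zu$. In this evaluation,*

$$
y_i=q^{\,i-l-2(m_{i+1}+\dots+m_n)}\qquad(a\le i\le n).
$$

*Every $v_{\mathbf m}$ is also an ℓ-weight vector of $\overline W_a(z)$, with eigenvalues*

$$
\overline\Psi_{i,\mathbf m,a}(u)=\Psi_{n-i,\,\mathbf m,\,n+1-a}\big((-1)^nu\big).
$$

*Its weight is obtained from its weight in $W_{n+1-a}$ by $\omega_i\mapsto\omega_{n-i}$.*

### Prefundamental representations

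Write $L(\Psi)$ for the simple module of highest ℓ-weight $\Psi$. It is generated by a vector of ℓ-weight $\Psi$ killed by $e_1,\dots,e_l$.

Let $\psi_{i,x}$ be the ℓ-weight of weight $0$ whose $i$-th series is $1-xu$ and whose other series are $1$. Set $\psi_{0,x}=\psi_{n,x}=1$. Let $\psi_\xi$ be the ℓ-weight of weight $\xi$ with constant series $q^{\langle\xi,h_i\rangle}$. The *prefundamental modules* are $L^\pm_{i,x}=L(\psi_{i,x}^{\pm1})$. The module $L_\xi=L(\psi_\xi)$ is one-dimensional, and tensoring with it is called a *shift*.

For the corollary only, we use the same general facts as [1]. They are from [4, Proposition 3.4, Remark 3.6 and Theorem 3.11].

- The module $L(\Psi)$ exists and is unique up to isomorphism.
- In $L(\Psi)\otimes L(\Psi')$, the product of the highest vectors generates a module of highest ℓ-weight $\Psi\Psi'$. Its simple quotient $L(\Psi\Psi')$ is denoted by $L(\Psi)\mathbin{\overline\otimes}L(\Psi')$. In particular, $L_\xi\otimes L(\Psi)\cong L(\psi_\xi\Psi)$.
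- The simple modules of the category $\mathcal O$ of [4] are the $L(\Psi)$ whose series are rational functions of $u$.

**Corollary 2.** *Put $\bar z=(-1)^nz$, and*

$$
\xi_a=(n-a)\,\omega_{a-1}-(n-a+1)\,\omega_a,\qquad \bar\xi_a=(a-1)\,\omega_a-a\,\omega_{a-1}.
$$

*(i) The oscillator modules are simple, and*

$$
W_a(z)\cong L\big(\psi_{\xi_a}\,\psi_{a-1,\,q^{a-l}z}\,\psi^{-1}_{a,\,q^{a-l-1}z}\big),\qquad
\overline W_a(z)\cong L\big(\psi_{\bar\xi_a}\,\psi_{a,\,q^{2-a}\bar z}\,\psi^{-1}_{a-1,\,q^{1-a}\bar z}\big). \tag{7}
$$

*Thus $W_1(z)\cong L_{\xi_1}\otimes L^-_{1,q^{-l}z}$, $\ W_n(z)\cong L^+_{l,qz}$, and*

$$
W_a(z)\cong L_{\xi_a}\otimes\big(L^+_{a-1,\,q^{a-l}z}\mathbin{\overline\otimes}L^-_{a,\,q^{a-l-1}z}\big)\qquad(2\le a\le l).
$$

*(ii) Fix $1\le i\le l$ and put $z_a=q^{l+i+1-2a}z$. Then*

$$
\begin{aligned}
W_1(z_1)\mathbin{\overline\otimes}\cdots\mathbin{\overline\otimes}W_i(z_i)&\cong L_{\xi_i^-}\otimes L^-_{i,z},
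&\quad \xi_i^-&=-2\sum_{j<i}\omega_j-(l-i+2)\,\omega_i,\\
W_{i+1}(z_{i+1})\mathbin{\overline\otimes}\cdots\mathbin{\overline\otimes}W_n(z_n)&\cong L_{\xi_i^+}\otimes L^+_{i,z},
&\quad \xi_i^+&=(l-i)\,\omega_i-2\sum_{j>i}\omega_j .
\end{aligned}
$$

*The same holds after replacing $W_a$, $L^\pm_{i,z}$, $\omega_j$ by $\overline W_{n+1-a}$, $L^\pm_{n-i,\bar z}$, $\omega_{n-j}$.*

*(iii) Every simple module in $\mathcal O$ is a shifted subquotient of a tensor product of oscillator modules.*

## 3. A ring of oscillators

A *generalized oscillator* is a $\mathbb Z$-graded vector space, with degree operator $N$, together with operators $A$ and $B$ of degrees $-1$ and $+1$ such that

$$
\kappa AB=q^{-1}P-Q,\qquad \kappa BA=P-q^{-1}Q. \tag{8}
$$

Here $P$ is a scalar multiple of $q^{-N}$ and $Q$ is a scalar multiple of $q^N$. **The scalars are allowed to vanish.** From (8) we get

$$
[A,B]_q=-P,\qquad [B,A]_q=Q. \tag{9}
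$$

**Proposition 3.** *On the tensor product of any $n$ generalized oscillators, put*

$$
e_j=A_jB_{j+1}\quad(j\in\mathbb Z/n),\qquad
Y_i=P_1\cdots P_i\,Q_{i+1}\cdots Q_n\quad(0\le i\le n).
$$

*For $1\le i\le l$, the series defined from these operators by (1)–(3) is*

$$
\Phi_i(u)=\frac{(1-Y_{i-1}u)(1-Y_{i+1}u)}{(1-qY_iu)(1-q^{-1}Y_iu)} .
$$

*Proof.* **The nested commutator.** Start from $e_0=B_1A_n$. In each bracket of (1), the new generator shares exactly one site with the expression already built. The bracket is therefore taken at that site alone. By (9):

- for $j=l,\dots,i+1$, bracketing with $e_j$ replaces $A_{j+1}$ by $A_jQ_{j+1}$;
- for $j=1,\dots,i-1$, bracketing with $e_j$ replaces $B_j$ by $-P_jB_{j+1}$.

Hence

$$
g=(-1)^iE_i=-B_iA_{i+1}C,\qquad C=P_1\cdots P_{i-1}\,Q_{i+2}\cdots Q_n .
$$

The factor $C$ commutes with all operators at the sites $i$ and $i+1$.

**The two remaining sites.** Write $e=e_i=A_iB_{i+1}$, and put

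$$
Y=Y_i=CP_iQ_{i+1},\qquad Z=CQ_iP_{i+1},\qquad S=Y_{i-1}+Y_{i+1}=C(Q_iQ_{i+1}+P_iP_{i+1}).
$$

These three operators commute, and $YZ=Y_{i-1}Y_{i+1}$. By (8),

$$
\begin{aligned}
q\kappa^2\,eg&=-C(P_i-qQ_i)(P_{i+1}-q^{-1}Q_{i+1})=q^{-1}Y+qZ-S,\\
q\kappa^2\,ge&=-C(P_i-q^{-1}Q_i)(P_{i+1}-qQ_{i+1})=qY+q^{-1}Z-S.
\end{aligned}
$$

Since $H=eg-q^2ge$, it follows that

$$
\kappa H=S-[2]Y,\qquad q\kappa\,(eg-ge)=Z-Y. \tag{10}
$$

The operator $e$ lowers $N_i$ by one and raises $N_{i+1}$ by one. So it commutes with $S$, and $Ye=q^2eY$. By (10), $eH-He=[2]\,q\,eY$. As $H$ commutes with $Y$, the recursion (2) gives

$$
x_r=e\,(qY)^r=(q^{-1}Y)^r\,e .
$$

**Summation.** The sum in (3) now consists of two geometric series in commuting operators:

$$
\Phi_i(u)=1-\frac{\kappa u\,eg}{1-q^{-1}Yu}+\frac{q^2\kappa u\,ge}{1-qYu}.
$$

Clearing denominators and using (10), we obtain

$$
\begin{aligned}
(1-qYu)(1-q^{-1}Yu)\,\Phi_i(u)
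&=1-\big([2]Y+\kappa H\big)u+Y\big(Y+q\kappa(eg-ge)\big)u^2\\
&=1-Su+YZu^2\\
&=(1-Y_{i-1}u)(1-Y_{i+1}u). \qquad\blacksquare
\end{aligned}
$$

## 4. Proof of Theorem 1

**Completing the ring.** At each site $j\ne a$, put

$$
A_j=-b_jq^{N_j},\qquad B_j=b_j^\dagger q^{-N_j-1}.
$$

Then $A_jB_j=-[N_j+1]$ and $B_jA_j=-[N_j]$. So (8) holds with $P_j=q^{-N_j}$ and $Q_j=q^{N_j+1}$.

At the vacant site $a$, put a space with basis $|k\rangle$, $k\in\mathbb Z$, where $|k\rangle$ has degree $k$. Define

$$
A_a|k\rangle=q^{1-k}|k-1\rangle,\qquad B_a|k\rangle=\kappa^{-1}|k+1\rangle .
$$

Then (8) holds with $P_a|k\rangle=q^{1-k}|k\rangle$ and $Q_a=0$.

Identify $W_a$ with the subspace of total degree zero in the tensor product of all $n$ sites, by inserting into $v_{\mathbf m}$ the factor $|k\rangle$ with $k=-\sum_{j\ne a}N_j$. The degree at site $a$ is then the operator $N_a$ of Section 2. Under this identification, all three formulas for $\rho_a(e_j)$ in (4) read

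$$
\rho_a(e_j)=A_jB_{j+1}.
$$

**The currents.** For $i<a$, the product $Y_i$ contains $Q_a$, so $Y_i=0=y_i$. On $W_a$ we have $P_1\cdots P_n=q$. Hence, for $i\ge a$,

$$
Y_i=q\prod_{j>i}Q_jP_j^{-1}=q\prod_{j>i}q^{2N_j+1}=y_i .
$$

Proposition 3 now gives (6) on $W_a$.

By (1)–(3), the coefficient of $u^r$ in $\Phi_i(u)$ has degree $r$ in every $e_j$. This has two consequences. First, passing from $W_a$ to $W_a(z)$ replaces $u$ by $zu$, which gives the stated ℓ-weights. Second, every term in the image of this coefficient under $\rho_a$ contains $b_j$ and $b_j^\dagger$ equally often, so the image is a Laurent polynomial in the $q^{N_j}$, $j\ne a$. On $W_a$ these variables independently take infinitely many values. Therefore (6) holds in the algebra itself.

**The second family.** For $1\le j<i<k\le l$, the generators $e_j$ and $e_k$ commute, and so do the maps $[e_j,\cdot\,]_q$ and $[e_k,\cdot\,]_q$. The two lists of brackets in (1) can thus be applied in either order, which gives $\tau(E_i)=E_{n-i}$. Taking into account the sign in (2), we get

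$$
\tau(\phi_i^+(u))=\phi_{n-i}^+\big((-1)^nu\big).
$$

Together with $\tau(q^{\nu h_i})=q^{\nu h_{n-i}}$, this proves the statements about $\overline W_a(z)$. $\blacksquare$

## 5. Proof of Corollary 2

**(i)** Regard $m_j$ as the number of particles at site $j\neq a$ of the segment $1,\dots,n$. Since $[m]\ne0$ for $m>0$, the generators (4) act on the basis as follows, up to nonzero scalars.

- For $1\le i\le l$, the generator $e_i$ moves one particle across the edge $\{i,i+1\}$ towards $a$. A particle reaching $a$ disappears. If there is no particle to move, the result is zero.
- The generator $e_0$ adds one particle at each end of the segment that is different from $a$.

So $e_1,\dots,e_l$ kill $v_{\mathbf 0}$, and a suitable product of them takes any $v_{\mathbf m}$ to a nonzero multiple of $v_{\mathbf 0}$. Conversely, any $v_{\mathbf m}$ can be reached from $v_{\mathbf 0}$: create enough particles with $e_0$, move the required ones into place, and move the rest to $a$.

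The differences $N_{i+1}-N_i$ and the relation $\sum_jN_j=0$ determine $\mathbf m$. Thus the $v_{\mathbf m}$ have distinct weights, and every nonzero submodule contains one of them. Hence $W_a(z)$ is simple with highest vector $v_{\mathbf 0}$. The same follows for $\overline W_a(z)$ by pullback.

On $v_{\mathbf 0}$ we have $(N_1,\dots,N_n)=(0,\dots,0,n-a,-1,\dots,-1)$, so its weight is $\xi_a$. Also $y_i=q^{i-l}$ for $i\ge a$. The fraction in (6) therefore equals $1-q^{a-l}u$ for $i=a-1$, equals $(1-q^{a-l-1}u)^{-1}$ for $i=a$, and equals $1$ otherwise. This proves the first isomorphism in (7). The last part of Theorem 1 gives the second.

**(ii)** Put $G_a=\psi_{a,\,q^{i-a}z}$, so that $G_0=G_n=1$ and $G_i=\psi_{i,z}$. By (7), the highest ℓ-weight of $W_a(z_a)$ is $\psi_{\xi_a}G_{a-1}G_a^{-1}$. Since $\sum_{a\le i}\xi_a=\xi_i^-$ and $\sum_{a>i}\xi_a=\xi_i^+$, the products over $a\le i$ and over $a>i$ telescope to

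$$
\psi_{\xi_i^-}\,\psi_{i,z}^{-1}\qquad\text{and}\qquad\psi_{\xi_i^+}\,\psi_{i,z}.
$$

The substitution in Theorem 1 that gives the ℓ-weights of the second family respects products. This proves the barred version.

**(iii)** A rational ℓ-weight is a product of one factor $\psi_\xi$ and finitely many factors $\psi_{i,x}^{\pm1}$. By (ii), it is therefore a product of some $\psi_{\xi'}$ and highest ℓ-weights of oscillator modules. $\blacksquare$

**Remarks on the concluding section of [1].** Statement (iii) is worded there for any module in $\mathcal O$. It should be read for simple modules: the weights of such a subquotient lie in one coset of the root lattice, which fails for a general sum $L_\xi\oplus L_{\xi'}$.

Multiplying the highest ℓ-weights in (7) also recovers the formula of [1] for $W_1(z_1)\otimes\dots\otimes W_n(z_n)$ with arbitrary $z_a$. The product of the highest vectors has eigenvalues

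$$
q^{-2}\,\frac{1-q^{i-l+1}z_{i+1}u}{1-q^{i-l-1}z_iu}\qquad(1\le i\le l).
$$

The further comparison in [1] with evaluation Verma modules rests on a formula announced there without proof. It is not part of the theorem reproved here.
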